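# Algebraic independence of periods of the third kind for abelian $t$-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Namoijam proved the algebraic independence of periods of the third kind for extensions of one Drinfeld module by the Carlitz module $\mathbf C$. We find the exact transcendence degree for extensions by $\mathbf C^{\otimes n}$ of any pure or simple uniformizable abelian $t$-module of slope different from $n$. For simple $t$-modules satisfying a congruence condition, we treat all coordinates of the periods and all $n$ at once. For Drinfeld modules we also include incomplete integrals of the third kind. Finally, we remove the technical hypotheses from the Chen–Namoijam period formula and extend it to all coordinates.

## 1. Introduction

### 1.1 Setting

Let $K=\mathbb F_q(\theta)$ have characteristic $p$. Let $\mathbb C_\infty$ be the completed algebraic closure of $\mathbb F_q((1/\theta))$, and let $\overline K\subset\mathbb C_\infty$ be the algebraic closure of $K$. Put
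$$\mathbf A=\mathbb F_q[t],\qquad k=\mathbb F_q(t),\qquad z=t-\theta .$$
All $t$-modules are defined over $\overline K$.

Let $G=(\mathbb G_a^d,\varphi)$ be a uniformizable abelian $t$-module of rank $r$. Its motive is $M=\overline K[\tau]^{1\times d}$, with $tm=m\varphi_t$. Fix a $\overline K[t]$-basis $\mathbf m=(m_1,\dots,m_r)^T$ of $M$ and write $\tau\mathbf m=\Phi\mathbf m$. Fix an $\mathbf A$-basis $w_1,\dots,w_r$ of the period lattice. For $m\in\tau M$, let $F_m$ be the quasi-periodic function of the biderivation $t\mapsto m$. Its values at periods are the *quasi-periods* of $G$.

A column $\delta=(\delta_1,\dots,\delta_n)^T\in M^n$ defines an extension $G_\delta$ of $G$ by $\mathbf C^{\otimes n}$, on which $t$ acts by
$$\begin{pmatrix}\varphi_t&0\\ \delta&[t]_n\end{pmatrix},\qquad [t]_n(x_1,\dots,x_n)=(\theta x_1+x_2,\ \dots,\ \theta x_{n-1}+x_n,\ \theta x_n+x_1^q).$$
We write $n=n(\delta)$. Every class in $\operatorname{Ext}^1(G,\mathbf C^{\otimes n})$ arises in this way [PR], and $\operatorname{End}(G)\supset\mathbf A$ acts on the classes by pull-back.

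Choose any lift of $w_j$ to a period $(w_j;\lambda_{j,1},\dots,\lambda_{j,n})$ of $G_\delta$. We call the numbers $\lambda_{j,i}=\lambda_{j,i}(\delta)$ *periods of the third kind*.

### 1.2 Previous results

Chang [Ch] treated Drinfeld modules of rank $2$ with $n=1$. The best results so far are due to Chen and Namoijam.

* **[CN, Thm. 1.2.4].** Let $n\ge d$ and $\delta\in(\tau M)^n$. Assume that a certain dual $t$-module $H$ is almost strictly pure and that $\delta$ is "special". Then $\lambda_{j,n}$ lies in the $\overline K$-span of $\tilde\pi^n$, the quasi-periods of $G$, and their products with quasi-logarithms of an algebraic point of $H$.
* **[CN, Thm. 1.2.5].** Let $G$ be a Drinfeld module of rank $r\ge2$ whose endomorphism ring has rank $s$, and let $n=1$. Then the periods and quasi-periods, together with the third kind periods of $m$ independent extensions $\delta\in\tau M$, have transcendence degree $r^2/s+rm$.

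The second result rests on Chang–Papanikolas [CP] and Gezmiş–Namoijam [GN]. The latter treats the tractable coordinates of logarithms on $E\otimes\mathbf C^{\otimes n}$ and $\wedge^{r-1}E\otimes\mathbf C^{\otimes n}$, for one Drinfeld module $E$ and one $n$.

Non-tractable coordinates and hyperderivatives were studied by Maurischat [Ma1] for Carlitz periods and by Namoijam [Na] for one Drinfeld module. Maurischat and Namoijam [MN] treat periods of general $t$-modules under an open image hypothesis, and they leave logarithms open.

### 1.3 New results

Call $d/r$ the *slope* of $G$. Call $G$ *balanced* if all its nonzero sub-$t$-modules have the same slope. Simple $t$-modules are balanced, and so are pure ones [An, §1.10].

Let $\mathcal P$ be the field generated over $\overline K$ by the quasi-periods of **all** balanced uniformizable abelian $t$-modules. It contains every coordinate of their periods (Lemma 2.2).

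**Theorem A.** *Let $G$ be balanced.*

1. *Let $n\neq d/r$ and $\delta\in M^n$. Let $r_0$ be the largest rank of a sub-$t$-module of $G$, possibly zero, on which the class of $\delta$ becomes $\mathbf A$-torsion. Then*
$$\operatorname{trdeg}_{\mathcal P}\mathcal P(\lambda_{1,n},\dots,\lambda_{r,n})=r-r_0 .$$
2. *Let $\operatorname{Exp}_G(u)=\alpha\in G(\overline K)$. Then $\operatorname{trdeg}_{\mathcal P}\mathcal P(F_m(u):m\in\tau M)$ is the least rank of a sub-$t$-module containing $\varphi_a(\alpha)$ for some nonzero $a\in\mathbf A$.*

Replacing $G$ by a power covers several extensions with the same $n$, or several points.

Let $d_1,\dots,d_r$ be the sizes of the Jordan blocks of $\mathrm d\varphi_t$, padded with zeros. Equivalently, the $z^{d_a}$ are the elementary divisors of $\Phi$.

**Theorem B.** *Let $G$ be simple, and let $\Delta$ be a finite family of extensions of $G$ by Carlitz tensor powers. Suppose that each $n=n(\delta)$ with $\delta\in\Delta$ satisfies*
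$$n\ne d/r\quad\text{and}\quad d_a\not\equiv n \pmod p\ \text{ for some }a. \tag{$*$}$$
*Let $\rho_n$ be the $\operatorname{End}(G)$-rank of the module spanned by the classes with $n(\delta)=n$. Then*
$$\operatorname{trdeg}_{\mathcal P}\mathcal P\big(\lambda_{j,i}(\delta):\delta\in\Delta,\ 1\le j\le r,\ 1\le i\le n(\delta)\big)=r\sum_n n\rho_n .$$

Condition $(*)$ holds for all $n$ when $\mathrm d\varphi_t=\theta$ and $d<r$. In particular it holds for Drinfeld modules of rank at least $2$. Their periods and quasi-periods have transcendence degree $r^2/s$ by [CP], which gives the following.

**Corollary C.** *Let $G$ be a Drinfeld module of rank $r\ge2$ whose endomorphism ring has rank $s$. Suppose that, for each $n$, the classes in $\Delta$ with $n(\delta)=n$ are $\operatorname{End}(G)$-independent. Then the periods, the quasi-periods and all the $\lambda_{j,i}(\delta)$ generate over $\overline K$ a field of transcendence degree*
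$$\frac{r^2}{s}+r\sum_{\delta\in\Delta}n(\delta).$$

The independence theorem of [CN] is the case where every $n(\delta)=1$ and $\delta\in\tau M$.

An *$n$-dual* of $G$ is an abelian $t$-module $H$ whose motive has a basis $\mathbf m^*$ with $\tau\mathbf m^*=z^n\Phi^{-T}\mathbf m^*$, where $\Phi^{-T}$ is the inverse transpose. The module $H$ of [CN] is an $n$-dual (Remark 6.2). So the next result contains [CN, Thm. 1.2.4], without its two technical hypotheses.

**Theorem D.** *Let $G$ be any uniformizable abelian $t$-module, let $H$ be an $n$-dual of $G$, and let $\delta\in(\tau M)^n$. There are $\alpha_\delta\in H(\overline K)$, $P_a\in\overline K[t]$ and $c_a\in\overline K$, independent of the chosen lifts, and a logarithm $y$ of $\alpha_\delta$, such that for all $i,j$*
$$\lambda_{j,n}=-\sum_{a=1}^r\big(F_{\tau m_a^*}(y)+c_a\big)F_{\tau m_a}(w_j),$$
$$\lambda_{j,i}=-\operatorname{Res}_{t=\theta}\ z^{i-1}\sum_{a=1}^r\big(f_y(m_a^*)+P_a\big)f_{w_j}(m_a).$$
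*Here $f$ denotes the Anderson generating function of §2.1.*

The last theorem adds points. It is an analogue, in any rank, of the generic case of Bertolin's 1-motivic elliptic conjecture [Be]. A Drinfeld module of rank $2$ is its own $1$-dual, so in that case $\alpha_\delta$ is a point of the module itself.

**Theorem E.** *Let $\mathcal E$ be a finite set of pairwise non-isogenous Drinfeld modules. If $|\mathcal E|>1$, assume that each $k\otimes_{\mathbf A}\operatorname{End}(E)$ is separable over $k$. For each $E\in\mathcal E$, of rank $r_E$, take:*

* *a finite family $\mathcal U_E$ of logarithms of $\operatorname{End}(E)$-independent algebraic points;*
* *a finite family $\Delta_E$ of extensions by Carlitz tensor powers, $\operatorname{End}(E)$-independent for each $n$, and empty if $r_E=1$.*

*If $r_E=2$ and $\mathcal U_E\neq\emptyset$, assume also that the $\delta$ with $n(\delta)=1$ lie in $\tau M_E$, and that their points $\alpha_\delta$ and the points $\operatorname{Exp}_E(u)$ are jointly independent.*

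*For $\delta\in\Delta_E$ and $u\in\mathcal U_E$, let $(u;v_1(\delta,u),\dots,v_{n(\delta)}(\delta,u))$ be a logarithm of an algebraic point of $E_\delta$. Then all the numbers*
$$u,\ F_\tau(u),\dots,F_{\tau^{r_E-1}}(u),\qquad \lambda_{j,i}(\delta),\qquad v_i(\delta,u)$$
*are algebraically independent over $\mathcal P$.*

For one module with $l$ points and $m$ extensions by $\mathbf C$, the total transcendence degree over $\overline K$, including periods and quasi-periods, is therefore $r^2/s+rl+rm+lm$. Section 8 shows that the slope, balance, congruence and separability hypotheses cannot be dropped.

**Method.** We use Papanikolas's theorem [Pa]. Identifying a unipotent radical through the smallest subobject that splits an extension goes back to Ribet's Kummer theory, and for $t$-motives to Hardouin [Ha] and [CP]. The jets of §2.4 are Maurischat's prolongations [Ma1]. The commutator argument of §7 is modelled on the theory of 1-motives.

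Two ingredients let us avoid computing the Galois group of $G$, which is unknown in general. One is a central cocharacter that exists without purity (Lemma 3.1). The other is an obstruction to connections, which rules out both Frobenius relations and differential relations (Proposition 3.5).

## 2. Preliminaries

### 2.1 Generating functions

Let $\mathbb T$ be the Tate algebra in $t$ over $\mathbb C_\infty$. Let $f\mapsto f^{(1)}$ raise coefficients to the $q$-th power. For any $t$-module, any $y$ in its Lie algebra and any $m$ in its motive, put
$$f_y(m)=\sum_{i\ge0}m\big(\operatorname{Exp}(\mathrm d\varphi_t^{-i-1}y)\big)t^i\in\mathbb T .$$
This is $\overline K$-linear in $m$, and
$$f_y(\tau m)=f_y(m)^{(1)},\qquad f_y(tm)=tf_y(m)+m(\operatorname{Exp}y). \tag{2.1}$$
So $f_y$ is $\overline K[t]$-linear if $y$ is a period. It is $\overline K[t]$-linear modulo $\overline K[t]$ if $\operatorname{Exp}y$ is algebraic.

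By [NP, §4], $f_y(m)$ continues meromorphically to $\mathbb C_\infty$, and
$$\operatorname{Res}_{t=\theta}f_y(m)=-\mathrm dm(y). \tag{2.2}$$
If $m\in\tau M$, then $f_y(m)$ is regular at $\theta$ with value $F_m(y)$.

### 2.2 Frames and Galois groups

A *frame* is a pair $(\Phi,\Psi)$ with
$$\Phi\in\mathrm{GL}_r(\overline K[t,z^{-1}]),\qquad \Psi\in\mathrm{GL}_r(\mathbb T),\qquad \Psi^{(1)}=\Phi\Psi .$$
By Anderson's theory ([An], [NP, §4]), $G$ has the frame $(\Phi,(f_{w_j}(m_i))_{i,j})$. We write $(z,\omega)$ for the frame of $\mathbf C$.

Conversely, for any frame and $c\gg0$, the pair $(z^c\Phi,\omega^c\Psi)$ is the frame of a uniformizable abelian $t$-module. Indeed, $z^c\Phi$ is polynomial and its inverse has entries of negative degree. Division with remainder then gives finite generation over $\overline K[\tau]$. In the same way, $z^c\Phi^{-1}$ defines a dual $t$-motive, with trivialization $\Omega^c\Psi^{(1)}$, where $\Omega=1/\omega^{(1)}$.

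Let $L=\overline K(t)$. Let $\mathcal T$ be Papanikolas's category of $t$-motives, in which we write $\tau=\sigma^{-1}$. Its objects are finite-dimensional $L$-vector spaces with a bijective semilinear $\tau$. It is neutral Tannakian over $k$, with fibre functor
$$V(N)=(\operatorname{Frac}\mathbb T\otimes_LN)^\tau .$$
Let $\Gamma_N$ be the Galois group of $N$. Each frame defines an object of $\mathcal T$ by $\tau\mathbf m=\Phi\mathbf m$. Let $C$ be the object defined by $(z,\omega)$. We use two results of [Pa].

**(P1)** $\Gamma_N$ is smooth and geometrically connected [Pa, §§4.3, 4.5].

**(P2)** For every frame, $\Psi^{(1)}$ is regular and invertible at $\theta$. If the frame defines $N$ and has $(z,\omega)$ as a direct summand, then
$$\operatorname{trdeg}_{\overline K}\overline K(\Psi^{(1)}(\theta))=\dim\Gamma_N .$$

The first assertion of (P2) is [ABP, Prop. 3.1.3], applied to $\Omega^c\Psi^{(1)}$ and to the corresponding matrix for the dual frame. The second is [Pa, Thm. 5.2.2], applied to $\operatorname{diag}(\Omega^c\Psi^{(1)},\Omega)$.

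Every object of $\mathcal T$ has a basis in which the matrix of $\tau$ is invertible over $\overline K[t,z^{-1}]$. This holds for dual $t$-motives, and it passes to sums, tensor products and duals. It passes to subquotients by choosing an adapted basis of the $\overline K[t]$-span.

Hence $\det N\cong C^{\otimes\deg N}$ for a unique integer $\deg N$. The *slope* of $N$ is $\deg N/\operatorname{rk}N$. A *constituent* is a simple subquotient. An object is *balanced* if all its constituents have the same slope. A frame is *graded* if it is a direct sum of frames of balanced objects, called its *blocks*.

### 2.3 Denominators

**Lemma 2.1.** *Let $B$ be a matrix over $L$, and let $\Phi_1,\Phi_2$ be invertible over $\overline K[t,z^{-1}]$. If $B^{(1)}\Phi_1-\Phi_2B$ has entries in $\overline K[t,z^{-1}]$, then $aB$ is polynomial for some nonzero $a\in\mathbf A$.*

*Proof.* Let $x\neq\theta$. Then $B$ has a pole at $x$ if and only if $B^{(1)}$ does, that is, if and only if $B$ has a pole at $x^{1/q}$.

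Suppose $x\notin\overline{\mathbb F}_q$ is a pole. The points $x^{q^i}$, $i\in\mathbb Z$, are distinct, and the equivalence fails for at most one link of this chain. So $B$ has infinitely many poles, which is absurd. Thus all poles lie in $\overline{\mathbb F}_q$. ∎

Write $M_L=L\otimes_{\overline K[t]}M$ and $M(-n)=M_L\otimes C^{\otimes -n}$. By Lemma 2.1, $\operatorname{End}(M_L)=k\otimes_{\mathbf A}\operatorname{End}(G)^{\rm op}$.

The quotients of $M_L$ are exactly the $(M_{G'})_L$ for sub-$t$-modules $G'\subset G$. Indeed, the image of $M$ in a quotient is free over $\overline K[t]$ and finitely generated over $\overline K[\tau]$, hence free over $\overline K[\tau]$ [An, §1.4]. So $G$ is simple, or balanced, exactly when $M_L$ is.

### 2.4 Jets

Fix $\nu\ge1$, and write $f(t+\varepsilon)=\sum_a\partial^af\,\varepsilon^a$. Put
$$JN=L[\varepsilon]/(\varepsilon^\nu)\otimes_LN,$$
where the tensor product is taken along $f\mapsto f(t+\varepsilon)$. Let $\iota(m)=1\otimes m$, so that $\iota(fm)=f(t+\varepsilon)\iota(m)$. We view $JN$ as an $L$-vector space through $L\subset L[\varepsilon]$, and let $\tau$ commute with $\varepsilon$ and $\iota$.

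The functor $J$ is exact, and $\varepsilon^aJN/\varepsilon^{a+1}JN\cong N$ for $0\le a<\nu$. So $J$ preserves balanced objects and their slopes.

If $N$ has frame $(\Phi,\Psi)$, then $JN$ has a frame in the basis $\varepsilon^a\iota(m_i)$. It consists of the block upper triangular Toeplitz matrices with first block rows $(\partial^a\Phi)_{a<\nu}$ and $(\partial^a\Psi)_{a<\nu}$.

**Lemma 2.2.** *For a frame $Y$, put $K_Y=\overline K(\Psi_Y^{(1)}(\theta))$. Then $\mathcal P$ is the directed union of the $K_Y$ with $Y$ graded. For such $Y$, it contains all Laurent coefficients at $\theta$ of $\Psi_Y^{(1)}$ and $\Psi_Y$.*

*Proof.* The quasi-periods of a $t$-module span the same $\overline K$-space as the entries of its $\Psi^{(1)}(\theta)$. Every balanced frame becomes the frame of a balanced $t$-module after twisting by $(z^c,\omega^c)$. This proves the first claim. For the second, apply the first to $JY$ and use $\Psi_Y=\Phi_Y^{-1}\Psi_Y^{(1)}$. ∎

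In particular, if $G$ is balanced, $\mathcal P$ contains the Laurent coefficients of every $f_{w_j}(m)$. By (2.2) it contains the coordinates of $w_j$.

## 3. Kummer theory

In this section, $N$ is defined by a graded frame $(\Phi,\Psi)$ with basis $\mathbf m$. We are given a row $\xi$ over $\overline K[t,z^{-1}]$ and a row $\psi$ over $\mathbb T$ with
$$\psi^{(1)}=\psi+\xi\Psi. \tag{3.1}$$
The frame
$$\left(\begin{pmatrix}\Phi&0\\ \xi&1\end{pmatrix},\begin{pmatrix}\Psi&0\\ \psi&1\end{pmatrix}\right)$$
defines an extension $0\to N\to X\to\mathbf 1\to0$. Its class is the image of $x=\xi\mathbf m$ in $H^1(N):=N/(\tau-1)N$. For a subobject $N'\subset N$, the extension $X/N'$ splits if and only if $x$ vanishes in $H^1(N/N')$.

Let $N^{[e]}\subset\operatorname{Sym}^{p^e}N$ be the span of the $p^e$-th powers. Its matrix is obtained by raising each entry of $\Phi$ to the power $p^e$. This construction is exact, and it commutes with duals and with $V$. Call $N$ *non-resonant* if it has no constituent in common with any $N^{[e]}$, $e\ge1$.

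**Lemma 3.1.** *Let $Y$ be a direct sum of balanced objects, one of which is $C$. There are an integer $h\ge1$ and a cocharacter $\chi$ of $\Gamma_{Y,\bar k}$ such that $\chi(c)$ acts on each summand of slope $\mu$ as the scalar $c^{h\mu}$. In particular, $\chi$ is central.*

*Proof.* By (P1), the character group $\mathsf X$ of $\Gamma_{Y,\bar k}$ is free of finite rank. The group $\operatorname{Aut}(\bar k/k)$ acts on $\mathsf X$ through a finite quotient, and it fixes the nontrivial character $\kappa$ given by $C$. Averaging gives an invariant homomorphism $\ell:\mathsf X\to\mathbb Q$ with $\ell(\kappa)=1$.

Let $Z$ be the maximal central torus of the maximal reductive quotient of $\Gamma_{Y,\bar k}$. Restriction identifies $\mathsf X\otimes\mathbb Q$ with the rational character group of $Z$. So some positive multiple $h\ell$ is a cocharacter of $Z$. Lift it to a cocharacter $\chi$ of $\Gamma_{Y,\bar k}$.

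An irreducible representation $W$ over $\bar k$ factors through the reductive quotient. Hence $\chi$ acts on $W$ with the single weight $h\ell(\det W)/\dim W$.

Let $S$ be a constituent of $Y$. Then $V(S)$ is a simple module over a finite-dimensional $k$-algebra, so $\operatorname{Aut}(\bar k/k)$ permutes the isomorphism classes of composition factors of $V(S)_{\bar k}$ transitively. They therefore all have the same weight. Taking determinants shows that this weight is $h\deg S/\operatorname{rk}S$. Since $\mathbb G_m$ acts diagonalizably, the lemma follows. ∎

It follows that a balanced object $N$ of slope $\mu\ne0$ is non-resonant: $\chi$ has weight $h\mu$ on $N$ and weight $p^eh\mu$ on $N^{[e]}$.

**Proposition 3.2.** *Suppose the blocks of $N$ have nonzero slopes. Then there is a smallest subobject $N_x\subset N$ such that $x$ vanishes in $H^1(N/N_x)$. If $N$ is non-resonant, then*
$$\operatorname{trdeg}_{\mathcal P}\mathcal P(\psi^{(1)}(\theta))=\operatorname{rk}N_x .$$

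*Proof.* Let $Y$ be any graded frame whose blocks include $C$ and those of $N$. Put $\Gamma=\Gamma_Y$, $\widetilde\Gamma=\Gamma_{X\oplus Y}$ and $V=V(N)$. Let $U$ be the scheme-theoretic kernel of the surjection $\widetilde\Gamma\to\Gamma$. By (P2) and Lemma 2.2, the formula follows if $\dim U=\operatorname{rk}N_x$ for every such $Y$.

The vectors of $V(X)$ above $1\in V(\mathbf 1)$ form an affine space under $V$. The group $\widetilde\Gamma$ acts on it, and $U$ acts faithfully by translations. So $U$ is a $\Gamma$-stable closed subgroup scheme of $V$.

*Step 1: $U$ is smooth.* By Lemma 3.1 there is a central $\gamma\in\Gamma(\bar k)$ such that $\gamma-1$ is invertible on $V_{\bar k}$. A lift of $\gamma$ to $\widetilde\Gamma(\bar k)$ has a unique fixed point in the affine space. Take this point as origin. Then $\widetilde\Gamma_{\bar k}\subset V_{\bar k}\rtimes\Gamma_{\bar k}$, and the lift is $(0,\gamma)$.

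Let $(v,g)\in\widetilde\Gamma(\bar k)$. The commutator of $(0,\gamma)$ with $(v,g)$ is $((\gamma-1)v,1)$, so $(\gamma-1)v\in U(\bar k)$. The automorphism $\gamma-1$ maps $U(\bar k)$ to a closed subgroup of $U(\bar k)$ with the same dimension and the same number of components. So it maps $U(\bar k)$ onto itself. Hence $v\in U(\bar k)$ and $(0,g)\in\widetilde\Gamma(\bar k)$.

Since $\Gamma$ is smooth, this gives $\widetilde\Gamma_{\bar k}=U_{\bar k}\rtimes\Gamma_{\bar k}$ as schemes. Since $\widetilde\Gamma$ is smooth, so is $U$.

*Step 2: the span of $U$.* Let $W$ be the smallest $k$-subspace of $V$ containing $U$. It is $\Gamma$-stable, so $W=V(N_x)$ for some subobject $N_x$. We check that $N_x$ has the stated minimality property.

The extension $X/N'$ splits if and only if $V(X)/V(N')$ has an invariant vector above $1$. If it has one, then $U\subset V(N')$. Conversely, if $U\subset V(N')$, the origin from Step 1 gives such a vector over $\bar k$. Invariants commute with field extension, so there is one over $k$. Thus $X/N'$ splits exactly when $N'\supset N_x$.

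*Step 3: $U=W$ if $N$ is non-resonant.* Let
$$I\subset\bigoplus_{e\ge0}(W^\vee)^{[e]}$$
be the $\Gamma$-module of additive polynomials on $W$ that vanish on $U$. Suppose $U\neq W$. Then $W/U$ is a nontrivial unipotent group, so it has a nonzero homomorphism to $\mathbb G_a$. Hence $I\neq0$.

A nonzero element of least degree in $I\otimes\bar k$ has a nonzero linear term. Otherwise it would be the $p$-th power of an additive polynomial, which would also vanish on the reduced scheme $U_{\bar k}$. So the projection $I\to W^\vee$ is nonzero.

The projection $I\to\bigoplus_{e\ge1}(W^\vee)^{[e]}$ is injective, because $U$ spans $W$. Hence $W^\vee$ and some $(W^\vee)^{[e]}$ with $e\ge1$ share a constituent. Dualizing contradicts non-resonance. ∎

A *connection* on an object is an additive self-map $\nabla$ that commutes with $\tau$ and satisfies $\nabla(fm)=f\nabla m+(\partial f)m$ for $f\in L$.

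**Lemma 3.3.** *Let $S$ be defined by a frame whose matrix $\Phi_S$ has elementary divisors $z^{a_1},\dots,z^{a_r}$ over $\overline K[[z]]$, with $a_i\in\mathbb Z$. If $S$ has a connection, then $p$ divides every $a_i$.*

*Proof.* Let $B$ be the matrix of $\nabla$. Commutation with $\tau$ means $\partial\Phi_S=B^{(1)}\Phi_S-\Phi_SB$. By Lemma 2.1, both $B$ and $B^{(1)}$ are regular at $\theta$.

Write $\Phi_S=Q_1DQ_2$ with $Q_1,Q_2\in\mathrm{GL}_r(\overline K[[z]])$ and $D=\operatorname{diag}(z^{a_i})$. Substituting gives $\partial D=B_1D+DB_2$ with $B_1,B_2$ over $\overline K[[z]]$. On the diagonal this says $a_iz^{a_i-1}\in z^{a_i}\overline K[[z]]$, so $p\mid a_i$. ∎

**Lemma 3.4.** *Suppose $N$ is semisimple and no constituent of $N$ has a connection. Then every morphism $\phi:JN\to S$ with $S$ simple kills $\varepsilon JN$.*

*Proof.* We may assume that $N$ is simple. Suppose $\phi(\varepsilon JN)\ne0$. After composing $\phi$ with a power of $\varepsilon$, we may also assume $\phi(\varepsilon^2JN)=0$.

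Then $\phi_1(m)=\phi(\varepsilon\iota(m))$ is a nonzero morphism $N\to S$, hence an isomorphism. Moreover
$$\phi(\iota(fm))=f\phi(\iota(m))+(\partial f)\phi_1(m).$$
So $\phi_1^{-1}\phi\iota$ is a connection on $N$, a contradiction. ∎

**Proposition 3.5.** *Suppose the blocks of $N$ are simple, have nonzero slopes, and have no connection. Suppose also that either they all have the same rank, or all their endomorphism algebras are separable field extensions of $k$.*

*Then the first $\nu$ Taylor coefficients at $\theta$ of the entries of $\psi^{(1)}$ generate over $\mathcal P$ a field of transcendence degree $\nu\operatorname{rk}N_x$.*

*Write $N\cong\bigoplus_S S^{m_S}$ with the $S$ simple and pairwise non-isomorphic. Let $\rho_S$ be the dimension over $\operatorname{End}(S)$ of the span of the components of $x$ in $H^1(S)$. Then $\operatorname{rk}N_x=\sum_S\rho_S\operatorname{rk}S$.*

*Proof.* A morphism $N\to S$ kills the class of $x$ exactly when it kills $N_x$. So $S$ has multiplicity $m_S-\rho_S$ in $N/N_x$. This proves the last assertion.

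Substitute $t+\varepsilon$ for $t$ in (3.1). This gives an equation of the same kind for $JN$, with class $\iota(x)$ and solution $(\partial^a\psi)_{a<\nu}$. By Proposition 3.2, it suffices to prove that $JN$ is non-resonant and that $(JN)_{\iota(x)}=J(N_x)$.

*Non-resonance.* If $JN$ were resonant, some block $S$ would be a constituent of $T^{[e]}$, for a block $T$ and some $e\ge1$. We claim that $S$ is then a direct summand of $T^{[e]}$.

This is clear if the ranks are equal. If $\operatorname{End}(T)$ is separable, then $V(T)$ stays semisimple under every field extension, including the $p^e$-power map $k\to k$. The representation $V(T)^{[e]}$ is the pull-back of this base change along the relative Frobenius of $\Gamma_T$. That map is faithfully flat by (P1), so $T^{[e]}$ is semisimple. The claim follows.

The matrix of $T^{[e]}$ has derivative zero, so $T^{[e]}$ has a connection that kills its basis. Projecting gives a connection on the summand $S$, a contradiction.

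*The smallest subobject.* The map $\iota$ is additive and commutes with $\tau$, so $(JN)_{\iota(x)}\subset J(N_x)$. Suppose the inclusion is proper. Since $J(N_x)$ is a direct summand of $JN$, there is a morphism $\phi$ from $JN$ to a simple object that kills $(JN)_{\iota(x)}$ but not $J(N_x)$.

By Lemma 3.4, $\phi$ factors through a morphism $\bar\phi$ on $N=JN/\varepsilon JN$. This morphism kills the class of $x$, so it kills $N_x$. Then $\phi$ kills $J(N_x)$, a contradiction. ∎

## 4. Proofs of Theorems A(1) and B

The motive $M_\delta$ of $G_\delta$ is generated by $M$ and the last $n$ coordinate functions $e_1,\dots,e_n$. They satisfy $e_{i+1}=ze_i-\delta_i$, where $e_{n+1}:=\tau e_1$. Hence
$$\tau e_1=z^{n+1-i}e_i-\sum_{b=i}^nz^{n-b}\delta_b\qquad(1\le i\le n). \tag{4.1}$$
Put $m_\delta=\sum_{b=1}^nz^{n-b}\delta_b=\beta\mathbf m$, with $\beta\in\overline K[t]^{1\times r}$. Put $g_j=f_{(w_j;\lambda_{j,1},\dots,\lambda_{j,n})}(e_1)$ and $g=(g_1,\dots,g_r)$.

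Write $[z^a]$ for the coefficient of $z^a$ in the Laurent expansion at $\theta$. From (4.1) and (2.2) we get
$$g^{(1)}=z^ng-\beta\Psi, \tag{4.2}$$
$$\lambda_{j,i}=-[z^{n-i}]\Big(g_j^{(1)}+\sum_{b=i}^nz^{n-b}f_{w_j}(\delta_b)\Big). \tag{4.3}$$

The object $M(-n)$ has frame $(z^{-n}\Phi,\omega^{-n}\Psi)$. By (4.2), the row $\psi=\omega^{-n}g$ satisfies (3.1) for this frame, with $\xi=-z^{-n}\beta$. Let $x_\delta\in H^1(M(-n))$ be the corresponding class.

Now let $G$ be balanced. The sum in (4.3) has coefficients in $\mathcal P$, and $\omega^{(1)}$ is a unit of $\mathcal P[[z]]$. Therefore, for $1\le\nu\le n$,
$$\mathcal P\big(\lambda_{j,i}:1\le j\le r,\ n-\nu<i\le n\big)=\mathcal P\big([z^a]\psi^{(1)}:0\le a<\nu\big). \tag{4.4}$$

**Lemma 4.1.** *The map $\delta\mapsto x_\delta$ induces an injection $k\otimes_{\mathbf A}\operatorname{Ext}^1(G,\mathbf C^{\otimes n})\to H^1(M(-n))$, compatible with pull-back in $G$.*

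*Proof.* Additivity and compatibility are clear from the formula for $m_\delta$.

By [PR, Lem. 2.1], $G_\delta$ splits if and only if there are $U_1,\dots,U_n\in M$ with $\delta_i=zU_i-U_{i+1}$, where $U_{n+1}=\tau U_1$. Eliminating $U_2,\dots,U_n$, this says $m_\delta\in(z^n-\tau)M$.

On the other hand, $x_\delta=0$ says $m_\delta\in(z^n-\tau)M_L$. By Lemma 2.1, this holds if and only if $am_\delta\in(z^n-\tau)M$ for some nonzero $a\in\mathbf A$. ∎

*Proof of Theorem A(1).* The object $N=M(-n)$ is balanced of slope $d/r-n\ne0$, so it is non-resonant. Its quotients are the $M_{G'}(-n)$ for sub-$t$-modules $G'$. By Lemma 4.1, $\operatorname{rk}(N/N_{x_\delta})=r_0$. Now apply Proposition 3.2 and (4.4) with $\nu=1$. ∎

*Proof of Theorem B.* The objects $M(-n)$ are simple of rank $r$, with endomorphism algebra $k\otimes\operatorname{End}(G)^{\rm op}$. They have distinct slopes, so they are pairwise non-isomorphic. Their elementary divisors are $z^{d_a-n}$. By $(*)$ and Lemma 3.3, those that occur have nonzero slope and no connection. So Proposition 3.5 applies to any direct sum of them.

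First apply it to all $\delta$ with a fixed $n(\delta)=n$, taking $\nu=n$. By (4.4) and Lemma 4.1, their periods have transcendence degree $nr\rho_n$. Summing over $n$ gives the upper bound.

Next choose $\rho_n$ independent classes for each $n$, and apply the proposition to all of them together. Then $N_x=N$, so all Taylor coefficients of all the corresponding $\psi^{(1)}$ are algebraically independent over $\mathcal P$. By (4.4), this gives the lower bound. ∎

## 5. Logarithms and Theorem A(2)

Let $\operatorname{Exp}_G(u)=\alpha\in G(\overline K)$, and put $\mathbf f_u=f_u(\mathbf m)$. By (2.1),
$$\mathbf f_u^{(1)}=\Phi\mathbf f_u+\eta\qquad\text{with }\eta\in\overline K[t]^{r}. \tag{5.1}$$
The dual $M_L^\vee$ has frame $(\Phi^{-T},\Psi^{-T})$. The row $\psi=(\Psi^{-1}\mathbf f_u)^T$ satisfies (3.1) for this frame, with $\xi=(\Phi^{-1}\eta)^T$. Let $x_\alpha\in H^1(M_L^\vee)$ be its class.

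**Lemma 5.1.** *The map $\alpha\mapsto x_\alpha$ induces an injection $k\otimes_{\mathbf A}G(\overline K)\to H^1(M_L^\vee)$, compatible with morphisms of $t$-modules.*

*Proof.* Let $X_\alpha=M\oplus\overline K[t]$. Let $\tau$ act componentwise, and put $t(m,c)=(tm,\,tc-m(\alpha))$. This is an extension of $M$ by $\overline K[t]$, additive and functorial in $\alpha$.

By (2.1), the map $(m,c)\mapsto f_u(m)+c$ is $\overline K[t,\tau]$-linear. So $X_\alpha$ has matrix $\left(\begin{smallmatrix}1&0\\ \eta&\Phi\end{smallmatrix}\right)$, and the dual extension has class $-x_\alpha$.

Suppose $x_\alpha=0$. Then there is a retraction $L\otimes X_\alpha\to L$. By Lemma 2.1, its multiple by some nonzero $a=\sum a_it^i\in\mathbf A$ maps $X_\alpha$ into $\overline K[t]$.

The restriction of this multiple to $M$ is $\overline K[\tau]$-linear. So it has the form $m\mapsto\sum_im(s_i)t^i$, with points $s_i\in G(\overline K)$ that vanish for large $i$. Linearity in $t$ gives $\varphi_t(s_i)-s_{i-1}=a_i\alpha$, where $s_{-1}=0$. Applying $\varphi_t^i$ and summing over $i$ gives $\varphi_a(\alpha)=0$. ∎

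*Proof of Theorem A(2).* The field in question is $\mathcal P(\mathbf f_u^{(1)}(\theta))=\mathcal P(\psi^{(1)}(\theta))$. The object $M_L^\vee$ is balanced of slope $-d/r\neq0$. Its subobjects are the $(M_{G'})_L^\vee$, with quotients $(M_{G/G'})_L^\vee$. By Lemma 5.1, $x_\alpha$ vanishes in such a quotient exactly when $\alpha$ is torsion in $G/G'$. Now apply Proposition 3.2. ∎

## 6. Proof of Theorem D

The following is a form of Anderson's exponentiation theorem (compare [HJ, Thm. 2.5.21]). It needs no purity assumption.

**Lemma 6.1.** *Let $(H,\varrho)$ be an abelian $t$-module whose motive $M^*$ has a basis with $\tau\mathbf m^*=\Phi^*\mathbf m^*$. Let $\eta\in\overline K[t]^r$. Suppose that $b^{(1)}=\Phi^*b+\eta$ has a solution in $\mathbb T^r$. Then there are $\alpha\in H(\overline K)$ and $P\in\overline K[t]^r$ such that every solution has the form $b=f_y(\mathbf m^*)+P$ with $\operatorname{Exp}_H(y)=\alpha$.*

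*Proof.* Write $\equiv$ for equality up to an element of $\overline K[t]$ that does not depend on $b$. Let $\phi:M^*\to\mathbb T$ be the $\overline K[t]$-linear map with $\phi(\mathbf m^*)=b$. For $m=v\mathbf m^*$ we have
$$\phi(\tau m)-\phi(m)^{(1)}=-v^{(1)}\eta\equiv0 .$$

Apply $\phi$ to the coordinate functions of $H$, and write the resulting vector as $\sum_{i\ge0}x_it^i$. Then $x_i\in H(\mathbb C_\infty)$ and $x_i\to0$. The coordinates generate $M^*$ over $\overline K[\tau]$, so
$$\phi(m)\equiv\sum_im(x_i)t^i\qquad(m\in M^*). \tag{6.1}$$
Put $x_{-1}=0$ and $s_i=\varrho_t(x_i)-x_{i-1}$. Apply (6.1) to $t$ times each coordinate function. This shows that the $s_i$ are algebraic, independent of $b$, and zero for large $i$.

For $i\ge-1$, define
$$\tilde x_i=x_i+\sum_{j>i}\varrho_t^{\,j-i-1}(s_j).$$
Then $\varrho_t(\tilde x_i)=\tilde x_{i-1}$ and $\tilde x_i\to0$. The point $\alpha:=\tilde x_{-1}=\sum_j\varrho_t^{\,j}(s_j)$ is algebraic and independent of $b$.

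The exponential is invertible near $0$. So for large $i$ we can write $\tilde x_i=\operatorname{Exp}_H(y_i)$ with $y_i\to0$, and then $\mathrm d\varrho_t\,y_i=y_{i-1}$. Hence $y=\mathrm d\varrho_t^{\,i+1}y_i$ does not depend on large $i$, and
$$\operatorname{Exp}_H(\mathrm d\varrho_t^{-i-1}y)=\tilde x_i\qquad(i\ge-1).$$
Thus $\operatorname{Exp}_H(y)=\alpha$, and $f_y(m)=\sum m(\tilde x_i)t^i\equiv\phi(m)$ by (6.1). ∎

*Proof of Theorem D.* The set $\tau M=\overline K[t]^{1\times r}\Phi\mathbf m$ is a $\overline K[t]$-submodule containing every $\delta_b$. So it contains $m_\delta$, and $\beta=\beta_0\Phi$ with $\beta_0$ polynomial. In the language of [CN], $\delta$ is automatically special.

Put $b=(g\Psi^{-1})^T$. By (4.2),
$$b^{(1)}=z^n\Phi^{-T}b-\beta_0^T .$$
Lemma 6.1 gives $\alpha_\delta$, $P$ and $y$ with
$$g_j=\sum_a\big(f_y(m_a^*)+P_a\big)f_{w_j}(m_a).$$
Since $e_i-z^{i-1}e_1\in\tau M$, equation (2.2) gives $\lambda_{j,i}=-\operatorname{Res}_{t=\theta}z^{i-1}g_j$. This is the second formula.

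For the first, write $\delta_n=\sum_aQ_a\tau m_a$ with $Q_a\in\overline K[t]$. By (4.3),
$$\lambda_{j,n}=-g_j^{(1)}(\theta)-\sum_aQ_a(\theta)F_{\tau m_a}(w_j).$$
This is the first formula, with $c_a=P_a^{(1)}(\theta)+Q_a(\theta)$. ∎

For $\alpha_\delta$, the vector $\eta$ in (5.1) is $-\beta_0^T-(P^{(1)}-z^n\Phi^{-T}P)$. The term involving $P$ contributes a coboundary, and $-\beta_0^T$ contributes $\xi=-z^{-n}\beta$. So under the identification $(M_L^*)^\vee=M(-n)$,
$$x_{\alpha_\delta}=x_\delta. \tag{6.2}$$
By Lemmas 4.1 and 5.1, independence of the classes $\delta$ is therefore equivalent to independence of the points $\alpha_\delta$.

**Remark 6.2.** Write $\Theta\sim\Theta'$ if $B^{(-1)}\Theta=\Theta'B$ for some $B\in\mathrm{GL}_r(\overline K[t])$. By [HJ, Thm. 2.5.13], the $\sigma$-matrix $\Theta_G$ of the dual $t$-motive of $G$ satisfies $\Theta_G\sim\Phi^T$.

The module $H$ of [CN] has $\Theta_H=z^{n-d}\operatorname{Cof}(\Theta_G)$, which is a constant multiple of $z^n\Theta_G^{-T}$. It is abelian by [Ma2]. Hence
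$$\Phi_H^T\sim\Theta_H\sim z^n\Phi^{-1}.$$
Transposing shows that $H$ is an $n$-dual of $G$. In particular $H\cong\mathbf C^{\otimes(n-d)}\otimes\wedge^{r-1}G$, which answers the question in [CN, Rem. 3.3.2].

## 7. Proof of Theorem E

*Step 1: logarithms and complete integrals.* Consider the simple objects $(M_E)_L^\vee$ and, for $r_E\ge2$, the simple objects $M_E(-n)$. Their slopes are $-1/r_E$ and $1/r_E-n$, which are nonzero. Their elementary divisors have exponents $(-1,0,\dots,0)$ and $(1-n,-n,\dots,-n)$. By Lemma 3.3, none has a connection. They all have the same rank if $|\mathcal E|=1$, and otherwise their endomorphism fields are separable.

Compare ranks and slopes, and recall that the $E$ are pairwise non-isogenous. The only isomorphisms between distinct members of this list are $(M_E)_L^\vee\cong M_E(-1)$ for $r_E=2$.

Take one block for each $u$ and one for each $\delta$. The independence hypotheses, Lemmas 4.1 and 5.1, and (6.2) give $N_x=N$ in Proposition 3.5. The corresponding rows $\psi^{(1)}$ differ from $(\mathbf f_u^{(1)})^T$ and $g_\delta^{(1)}$ by invertible matrices over $\mathcal P[[z]]$. So all Taylor coefficients of all entries of the $\mathbf f_u^{(1)}$ and $g_\delta^{(1)}$ are algebraically independent over $\mathcal P$.

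*Step 2: incomplete integrals.* For $\delta\in\Delta_E$ and $u\in\mathcal U_E$, put $h_{\delta,u}=f_{(u;v(\delta,u))}(e_1)$. By (2.1) and (4.1),
$$h_{\delta,u}^{(1)}=z^nh_{\delta,u}-\beta\mathbf f_u+\zeta\qquad\text{with }\zeta\in\overline K[t].$$
So we have a frame
$$Z_{\delta,u}=\left(\begin{pmatrix}1&0&0\\ \eta&\Phi&0\\ \zeta&-\beta&z^n\end{pmatrix},\begin{pmatrix}1&0&0\\ \mathbf f_u&\Psi&0\\ h_{\delta,u}&g_\delta&\omega^n\end{pmatrix}\right).$$
Its upper left $2\times2$ blocks define a subobject $X_u$ that depends only on $u$. Its lower right $2\times2$ blocks define the quotient $(M_\delta)_L$.

Fix $\nu$, and fix a graded frame $Y$ whose blocks include $C$, all $J(M_E)_L$ and all $JC^{\otimes n(\delta)}$. Put
$$Y_1=Y\oplus\bigoplus_uJX_u\oplus\bigoplus_\delta J(M_\delta)_L,\qquad Y_2=Y_1\oplus\bigoplus_{\delta,u}JZ_{\delta,u}.$$
Let $U_i$ be the group of $\bar k$-points of $\ker(\Gamma_{Y_i}\to\Gamma_Y)$, and let $R=\bar k[\varepsilon]/(\varepsilon^\nu)$.

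The frame gives an $R$-basis of $V(JZ_{\delta,u})_{\bar k}$. The group $U_2$ acts $R$-linearly, because $\varepsilon$ is an endomorphism. It acts trivially on the three diagonal blocks. So it acts by matrices
$$\begin{pmatrix}1&0&0\\ a_u&I&0\\ c_{\delta,u}&b_\delta&1\end{pmatrix},\qquad a_u\in R^{r_E\times1},\quad b_\delta\in R^{1\times r_E},\quad c_{\delta,u}\in R.$$

The coordinates $(a_u,b_\delta)$ embed $U_1$ as a closed subgroup of a vector group. By Step 1 and (P2), $U_1$ has full dimension, so it is the whole vector group. Also $U_2\to U_1$ is surjective.

The commutator of two elements of $U_2$ has $a=b=0$ and
$$c_{\delta,u}=\pm(b_\delta a_u'-b_\delta'a_u).$$
Choose the first element with $a=0$ and only one $b_\delta$ nonzero. Choose the second with $b'=0$ and only one $a'_u$ nonzero. This makes one prescribed $c_{\delta,u}$ arbitrary and all the others zero. Hence $\ker(U_2\to U_1)$ is the group of all tuples $(c_{\delta,u})$.

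By (P2), the first $\nu$ Taylor coefficients of the $h_{\delta,u}^{(1)}$ are algebraically independent over $K_{Y_1}$. Since $Y$ and $\nu$ are arbitrary, all Taylor coefficients of the $\mathbf f_u^{(1)}$, $g_\delta^{(1)}$ and $h_{\delta,u}^{(1)}$ together are algebraically independent over $\mathcal P$.

*Step 3: the numbers in the theorem.* Let $\mathcal P'$ be generated over $\mathcal P$ by the Taylor coefficients of all the $\mathbf f_u^{(1)}$. By (2.1) and (5.1), it contains the Laurent coefficients of $f_u(m)$ for every $m\in M_E$. So (4.1) and (2.2) give
$$\lambda_{j,i}(\delta)+[z^{n-i}]g_{\delta,j}^{(1)}\in\mathcal P,\qquad v_i(\delta,u)+[z^{n-i}]h_{\delta,u}^{(1)}\in\mathcal P'.$$
Hence the $\lambda_{j,i}(\delta)$ and $v_i(\delta,u)$ are algebraically independent over $\mathcal P'$.

Finally, write $\varphi_t=\theta+\kappa_1\tau+\dots+\kappa_r\tau^r$ for $E$, and take $\mathbf m=(1,\tau,\dots,\tau^{r-1})^T$. Then
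$$\mathbf f_u^{(1)}(\theta)=(F_\tau(u),\dots,F_{\tau^r}(u))^T.$$
These numbers lie in $\mathcal P'$, and they are algebraically independent over $\mathcal P$ as $u$ varies. By (2.1) and (2.2), $\sum_a\kappa_aF_{\tau^a}(u)=\operatorname{Exp}_E(u)-u$. Since $\kappa_r\ne0$, we may replace $F_{\tau^r}(u)$ by $u$. ∎

## 8. The hypotheses are needed

**Slope.** If $G$ is balanced and $n=d/r$, then $G_\delta$ is balanced, so all $\lambda_{j,i}$ lie in $\mathcal P$. Non-torsion classes still exist. For $G=\mathbf C$, $n=1$ and $\delta=1$, we have $(z-\tau)M\subset zM$, whereas $am_\delta\notin zM$ for $a\neq0$.

For the next two examples, let $\alpha=\operatorname{Exp}_{\mathbf C}(u)$ be algebraic and non-torsion, and put $b=f_u(1)$. Then $b^{(1)}=zb+\alpha$, and $b^{(1)}(\theta)$ is transcendental over $\mathcal P$ by Theorem A(2). In both examples we take $\delta_1=\dots=\delta_{n-1}=0$. Equation (4.2) determines $g$ modulo $\mathbf A\omega^n$ in each entry.

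**Balance.** Take $G=\mathbf C^{\otimes p}\times\mathbf C$, with $\Phi=\operatorname{diag}(z^p,z)$. Take $n=p+1$ and $\delta_n=-\alpha\tau m_1-\alpha^p\tau m_2$. Then $g=(b\omega^p,b^p\omega)$ solves (4.2). By Theorem A(1), $\delta$ is non-torsion on each factor, so $r_0=0$. Yet the transcendence degree is $1$ rather than $2$.

**Congruence.** Take $G=\mathbf C^{\otimes p}$, $n=2p$ and $\delta_n=-\alpha^p\tau m_1$. Then $g=(b\omega)^p$ solves (4.2), and the class is non-torsion. Only two of the first $2p$ Taylor coefficients of $g^{(1)}$ can be nonzero. So the conclusion of Theorem B fails.

**Separability.** The rank $p$ Drinfeld module $E$ with $\varphi_t=(\theta^{1/p}+\tau)^p$ satisfies $\operatorname{Exp}_E(u)^p=\operatorname{Exp}_{\mathbf C}(u^p)$. So $p$-th powers of its logarithms are Carlitz logarithms, and the conclusion of Theorem E fails for $\{E,\mathbf C\}$.
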